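\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{kor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\q}{\underline{q}}

\title{Thin and arithmetic monodromy\\ for one-parameter families of invertible polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $g(x_1,\dots,x_n)$ be an invertible polynomial satisfying the Calabi-Yau condition. We study the monodromy group of the Picard-Fuchs equation of the family $g+s\prod x_i$. For every such family of K3 surfaces and of Calabi-Yau threefolds we decide whether the group is arithmetic. It is thin exactly when the dual weights are $(1,1,2,2)$, $(1,1,2,4)$, $(1,1,1,1,1)$ or $(1,1,1,1,4)$. In every odd dimension at least three we show that only finitely many weight systems can give a thin group, with an explicit bound. The proofs read off the intersection numbers of the vanishing cycles from the Poincar\'e series of the dual polynomial.

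\medskip\noindent
\textbf{Keywords:} Picard-Fuchs equation, invertible polynomials, Poincar\'e series, hypergeometric groups, thin groups, K3 surfaces
\end{abstract}

\section*{Introduction}

This paper is about the global monodromy of the families of Calabi-Yau varieties that occur in the mirror construction of Berglund and H\"ubsch \cite{BeH}. To an invertible polynomial $g(x_1,\dots,x_n)$ whose weights add up to its degree one attaches the family
\[
f(x_1,\dots,x_n)=g(x_1,\dots,x_n)+s\prod_{i=1}^n x_i
\]
of hypersurfaces of dimension $n-2$ in a weighted projective space. G\"ahrs \cite{Ga} determined its Picard-Fuchs equation. It is the hypergeometric equation which Corti and Golyshev \cite{CG} associate with the weights of the dual polynomial $g^t$. She also showed that the eigenvalues of the local monodromy at $0$ and $\infty$ are the poles and zeroes of the Poincar\'e series of $g^t$, and she named the study of the monodromy groups, in the spirit of Chen, Yang and Yui \cite{CYY}, as a possible application.

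The monodromy group is Zariski dense in a symplectic or an orthogonal group, by the work of Beukers and Heckman \cite{BH}. It is called \emph{arithmetic} if it has finite index in the group of integral points, and \emph{thin} otherwise. Sarnak \cite{Sar} asked which hypergeometric groups are thin. For the four classical families of threefolds in our class the answer is known. The quintic and the octic are thin by Brav and Thomas \cite{BT}, and the families of degree $6$ and $10$ are arithmetic by Singh and Venkataramana \cite{SV,Si}. The symplectic hypergeometric groups of degree six have been settled one at a time with the help of computers, see \cite{BDSS,BDN} and most recently \cite{RTTW}. Less is known in the orthogonal case, to which the K3 surfaces belong. Fuchs, Meiri and Sarnak \cite{FMS} found infinite families of thin groups in hyperbolic signature, Venkataramana \cite{Ve} constructed infinite families of arithmetic ones, and groups of degree five are studied in \cite{BS}.

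We answer the question for all families of K3 surfaces and of threefolds given by invertible polynomials, whatever the order of the Picard-Fuchs equation.

\begin{main}
Let $g$ be an invertible polynomial in four or five variables which satisfies the Calabi-Yau condition. The monodromy group of the Picard-Fuchs equation of $g+s\prod x_i$ is thin if the weights of $g^t$ are, up to order,
\[
(1,1,2,2),\qquad (1,1,2,4),\qquad (1,1,1,1,1)\quad\text{or}\quad (1,1,1,1,4).
\]
In all other cases it is arithmetic.
\end{main}

In particular the families attached to Arnold's $14$ exceptional singularities have arithmetic monodromy. The two thin groups for K3 surfaces are of the kind discovered by Nori \cite{No}, and they are not finitely presented.

For threefolds our argument applies to all systems of five weights, whether or not they come from an invertible polynomial. It rests on a criterion of Singh and Venkataramana, and it gives a result in every odd dimension: for odd $n\geq5$ the group can be thin only if the dual degree is at most $(2^n+4)/3$. Most of the work goes into the K3 surfaces. There we find a vanishing cycle orthogonal to the line fixed by the monodromy at $s=\infty$. It produces enough unipotent elements to apply a theorem of Benoist and Miquel \cite{BM} on a subspace, and this subspace is then enlarged step by step. We use no list of weight systems and no computer calculation.

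The classification in all dimensions is not achieved here. We prove nothing about arithmeticity in even dimension at least four, and in each odd dimension at least five we leave finitely many weight systems undecided.

\subsubsection*{Structure of the paper}
Section \ref{back} describes the monodromy group by means of the Poincar\'e series and states the two criteria for arithmeticity that we take from the literature. Section \ref{odd} treats odd dimension and proves the Main Theorem for threefolds (Theorem \ref{three}). Section \ref{k3} proves it for K3 surfaces (Theorem \ref{two}) and ends with the examples listed in \cite{Ga}.

\section{Background on the Picard-Fuchs equation and its monodromy}\label{back}

\subsection{Weights and the Poincar\'e series}

\begin{notation}
A \emph{weight system} is a tuple $\q=(q_1,\dots,q_n)$ of positive integers with $n\geq4$, $q_1\leq\dots\leq q_n$ and $\gcd(q_1,\dots,q_n)=1$. Its \emph{degree} is $d=\sum q_i$. We put
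\[
P(t)=\prod_{i=1}^n(1-t^{q_i})=\sum_{j=0}^d c_jt^j,\qquad
p(t)=\frac{1-t^d}{P(t)}=\frac{B(t)}{A(t)}=\sum_{k\geq0}a_kt^k ,
\]
where $A,B\in\Z[t]$ are coprime and $A(0)=B(0)=1$. The common degree of $A$ and $B$ is denoted by $u$. All $a_k$ are non-negative.
\end{notation}

The polynomial $B$ has simple roots, and all primitive $d$th roots of unity are among them. The number $1$ is a root of $A$ of multiplicity $n-1$, so $u\geq n-1$.

By Kreuzer and Skarke \cite{KS} an invertible polynomial is a sum of chains and loops. Its $i$th monomial is $x_i^{k_i}$ or $x_i^{k_i}x_{\pi(i)}$, where $\pi(i)\neq i$ and $\pi$ is injective on its domain. The dual polynomial $g^t$ has the transposed exponent matrix and is of the same shape. If $g$ satisfies the Calabi-Yau condition, then so does $g^t$ \cite[Section 1.1]{Ga}. The reduced weights of $g^t$, put in increasing order, therefore form a weight system. We call them the \emph{dual weights} of $g$. For this weight system $p(t)$ is the Poincar\'e series of $g^t$. The weights of $g$ itself play no role below.

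\begin{lemma}\label{weights}
Let $\q$ be the dual weights of an invertible polynomial in four variables which satisfies the Calabi-Yau condition.
\begin{enumerate}[label=(\roman*)]
\item Every $q_i$ divides $d$, or divides $d-q_j$ for some $j\neq i$.
\item A common divisor of two weights divides $d$. No three weights have a common divisor greater than $1$.
\item We have $A=(1-t)^3A_1$, where $A_1$ has simple roots and $A_1(1)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because the $i$th monomial of $g^t$ has degree $d$. Suppose that $k$ divides $q_i$ and $q_j$, with $i\neq j$, but not $d$. Then $\pi(i)$ and $\pi(j)$ are defined, and $q_{\pi(i)}\equiv q_{\pi(j)}\equiv d\not\equiv0\pmod k$. Hence $i,j,\pi(i),\pi(j)$ are the four indices. Summing the weights gives $d\equiv2d$, a contradiction. A common divisor of three weights thus divides $d$, and so also the fourth weight. This proves (ii). For $k>1$ the order of the pole of $p$ at a primitive $k$th root of unity is the number of weights divisible by $k$, lowered by one if $k\mid d$. By (ii) it is at most $1$.
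\end{proof}

\begin{thm}[G\"ahrs {\cite[Sections 3.2 and 3.5]{Ga}}]\label{gaehrs}
Let $g$ be an invertible polynomial satisfying the Calabi-Yau condition, with dual weights $\q$. In the variable $\lambda=(-s)^{-d}$, suitably rescaled, the Picard-Fuchs equation of $g+s\prod x_i$ is a hypergeometric equation of order $u$. The eigenvalues of its local monodromy at $\lambda=0$ and at $\lambda=\infty$ are the roots of $A$ and of $B$ respectively, counted with multiplicity.
\end{thm}

The monodromy group in the variable $s$ has finite index in the monodromy group in the variable $\lambda$, so we work with the latter. We use Levelt's theorem \cite[Theorem 3.5]{BH}: up to simultaneous conjugation there is only one pair of invertible matrices with given coprime characteristic polynomials whose difference has rank one. The group generated by this pair is irreducible, and it is the monodromy group of the corresponding hypergeometric equation.

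\subsection{The monodromy group in terms of the Poincar\'e series}

The following model of the monodromy group goes back to Golyshev \cite{Go}. It makes sense for every weight system. Put $a_k=0$ for $k<0$, and
\[
\chi_k=a_k+(-1)^na_{-k}\qquad(k\in\Z).
\]
Define a bilinear form on $\Q[x,x^{-1}]$ by $(x^i,x^j)=\chi_{j-i}$. It is symmetric for even $n$ and alternating for odd $n$.

Since $p(1/t)=(-1)^{n-1}p(t)$, the series $\sum\chi_kt^k$ is the expansion of $p$ at $0$ minus its expansion at $\infty$. A Laurent polynomial $h$ annihilates this series if and only if $hp$ is a Laurent polynomial. Therefore the radical of the form is the ideal generated by $A(x)$. We obtain a non-degenerate form on
\[
V=\Q[x]/(A),
\]
which is integral on the lattice $V_\Z=\Z[x]/(A)$.

\begin{notation}
Let $v\in V$ be the class of $1$, and let $L$ be multiplication by $x$. If $y\in V_\Z$ and $(y,y)=1+(-1)^n$, we write
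\[
T_y(w)=w-(y,w)\,y .
\]
This is a reflection for even $n$ and a symplectic transvection for odd $n$. We put $R=T_vL$ and $\Gamma=\Gamma(\q)=\langle L,R\rangle$.
\end{notation}

The difference $R-L$ has rank one, and
\[
\frac{\det(1-tR)}{\det(1-tL)}=1+\sum_{k\geq1}(v,L^kv)\,t^k=p(t).
\]
So the eigenvalues of $L$ and $R$ are the roots of $A$ and $B$. By Levelt's theorem, $\Gamma(\q)$ is the monodromy group of the equation in Theorem \ref{gaehrs}. The element $R$ has order exactly $d$.

\begin{defi}
The group $\Gamma$ is \emph{arithmetic} if it has finite index in the isometry group of $V_\Z$, and \emph{thin} otherwise. A \emph{vanishing cycle} is an element of $\pm\Gamma v$.
\end{defi}

If $y$ is a vanishing cycle, then $T_y\in\Gamma$. The intersection numbers of the vanishing cycles $L^kv$ are the coefficients $a_k$ of the Poincar\'e series. A second supply of vanishing cycles is governed by the coefficients of $P$.

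\begin{lemma}\label{ej}
Put $e_j=R^jv$. Then
\[
e_j=\sum_{i=0}^jc_iL^{j-i}v\quad(0\leq j<d),\qquad (e_i,e_{i+k})=(-1)^nc_k\quad(0<k<d).
\]
In particular $e_0,\dots,e_{u-1}$ is a basis of $V$.
\end{lemma}

\begin{proof}
Assume the first formula for $j$, and let $j+1<d$. From $P(t)p(t)=1-t^d$ we get
\[
(v,Le_j)=\sum_{i=0}^jc_ia_{j+1-i}=-c_{j+1}.
\]
Hence $e_{j+1}=Le_j+c_{j+1}v$, which is the first formula for $j+1$. It also follows that $(v,e_{j+1})=c_{j+1}((v,v)-1)=(-1)^nc_{j+1}$. As $R$ is an isometry, this gives the second formula.
\end{proof}

\begin{lemma}\label{dense}
The group $\Gamma$ is Zariski dense in $Sp(V)$ for odd $n$, and in $O(V)$ for even $n$.
\end{lemma}

\begin{proof}
The element $L$ is not semisimple, so $\Gamma$ is infinite modulo scalars. By \cite[Theorem 6.5]{BH} it suffices to show that $\Gamma$ is primitive. Suppose that it permutes transitively the $m\geq2$ summands of a decomposition of $V\otimes\C$.

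If $T_v$ moves a summand, then the summands are lines, because $T_v-1$ has rank one. A power of $L$ is then diagonal, which is false. If $T_v$ preserves all summands, then $v$ lies in one of them and $(v,\cdot)$ vanishes on the others, while $L$ permutes them cyclically. Then $a_k=0$ unless $m\mid k$. But $a_{q_i}>0$ for all $i$, and the weights have no common divisor.
\end{proof}

\subsection{Two criteria for arithmeticity}

\begin{thm}[Singh and Venkataramana {\cite[Theorem 1.2]{SV}}]\label{sv}
Let $\Gamma$ be a Zariski dense subgroup of the group of integral points of a rational symplectic group. Suppose that $\Gamma$ contains three transvections whose directions span a three-dimensional space $W$ on which the form is not zero. If the group generated by their restrictions to $W$ contains a non-trivial element of the unipotent radical of the isometry group of $W$, then $\Gamma$ has finite index.
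\end{thm}

For the orthogonal case let $W$ be a non-degenerate rational quadratic space, and let $e\in W$ be a non-zero isotropic vector. For $w\in e^\perp$ the \emph{Eichler transformation}
\[
E_{e,w}(y)=y+(y,e)w-(y,w)e-\tfrac12(w,w)(y,e)e
\]
depends only on $w$ modulo $\Q e$. The map $w\mapsto E_{e,w}$ identifies $e^\perp/\Q e$ with the rational points of the unipotent radical $U_e$ of the stabiliser of $\Q e$. If $\gamma\in O(W)$ fixes $e$, then $\gamma E_{e,w}\gamma^{-1}=E_{e,\gamma w}$. A direct calculation shows that
\begin{equation}\label{eichler}
T_rT_{r+ce}=E_{e,cr}\qquad\text{for }r\in e^\perp,\ (r,r)=2,\ c\in\Q .
\end{equation}
This way of producing unipotent elements from vanishing cycles is familiar from Ebeling's work on the monodromy of singularities \cite{Eb}.

\begin{thm}[Benoist and Miquel \cite{BM}]\label{bm}
Let $G$ be a semisimple real algebraic group of real rank at least two, and let $U$ be the unipotent radical of a proper parabolic subgroup. A discrete Zariski dense subgroup of $G$ which contains an irreducible lattice of $U$ is an arithmetic lattice of $G$.
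\end{thm}

Here a lattice of $U$ is irreducible if it has finite intersection with every proper normal algebraic subgroup of $G$. We need the following case.

\begin{kor}\label{crit}
Assume that $W\otimes\R$ has Witt index at least two, and that either $\dim W\geq5$, or $\dim W=4$ and the discriminant of $W$ is not a square. Let $H\subset O(W)$ be a subgroup preserving a lattice $W_\Z$. Suppose that
\begin{enumerate}[label=(\roman*)]
\item the vectors $w$ with $E_{e,w}\in H$ span $e^\perp/\Q e$, and
\item there is $\gamma\in H$ with $(e,\gamma e)\neq0$.
\end{enumerate}
Then $H$ has finite index in $O(W_\Z)$.
\end{kor}

\begin{proof}
By (i) the group $H$ contains a lattice of $U_e(\R)$. By (ii) its Zariski closure contains the opposite groups $U_e$ and $U_{\gamma e}$, which generate $SO(W)$. If $\dim W\geq5$, then $SO(W)$ is almost simple and the lattice is irreducible. If $\dim W=4$, then the spin group is $SL_2$ over a real quadratic field $F$, and $U_e(\Q)$ is $F$ embedded in $\R^2$. So the lattice is again irreducible. By Theorem \ref{bm}, $H$ is a lattice in $O(W\otimes\R)$, and therefore it has finite index in the discrete group $O(W_\Z)$.
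\end{proof}

\section{Calculations for the monodromy in odd dimension}\label{odd}

In this section $n\geq5$ is odd and $\q$ is an arbitrary weight system. Our goal is the following theorem.

\begin{thm}\label{three}
Let $\q$ be any system of five weights. Then $\Gamma(\q)$ is thin if and only if $\q=(1,1,1,1,1)$ or $\q=(1,1,1,1,4)$.
\end{thm}

\subsection{A bound in every odd dimension}

We use Theorem \ref{sv} in the following form. The case $(y,z)=0$ is due to Bajpai, Dona and Nitsche \cite{BDN}, and the other cases are essentially in \cite{SV,BDSS}.

\begin{lemma}\label{small}
If there are linearly independent vanishing cycles $y,z$ with $|(y,z)|\leq2$, then $\Gamma$ is arithmetic.
\end{lemma}

\begin{proof}
We first show that $\Gamma$ contains two transvections with independent and orthogonal directions. For $(y,z)=0$ this is clear. Otherwise $T_y$ and $T_z$ act trivially on the orthogonal complement of the plane $\Q y+\Q z$. They generate a subgroup of finite index in $SL(\Z y+\Z z)$, because $|(y,z)|$ is $1$ or $2$. So $\Gamma$ contains a transvection in every rational direction of this plane. Since $u\geq4$, some vanishing cycle lies outside the plane, and it is orthogonal to one of these directions.

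Call the two transvections $S_1,S_2$ and their directions $w_1,w_2$. By Lemma \ref{dense} there is a vanishing cycle $w_3$ orthogonal to neither. The span $W$ of $w_1,w_2,w_3$ has dimension three. Modulo the radical of $W$, the vectors $w_1$ and $w_2$ are non-zero and proportional. Hence $S_1^iS_2^j$ acts trivially on $W$ modulo its radical for suitable non-zero integers $i,j$. It fixes the radical and moves $w_3$. Now Theorem \ref{sv} applies.
\end{proof}

\begin{thm}\label{bound}
Let $n\geq5$ be odd, and assume that $\Gamma(\q)$ is thin. Then $|c_j|\geq3$ for all $0<j<d$ with $j\neq d/2$. Moreover:
\begin{enumerate}[label=(\roman*)]
\item at least three weights are equal to $1$;
\item either $d$ is odd or $d/2$ is one of the weights;
\item $d\leq(2^n+4)/3$.
\end{enumerate}
In particular only finitely many systems of $n$ weights give a thin group.
\end{thm}

\begin{proof}
Let $0<j<d$, and suppose that $e_j$ is proportional to $e_0$. Since $v$ is a cyclic vector for $R$, this means $R^j=\pm1$. As a primitive $d$th root of unity is an eigenvalue of $R$, we get $j=d/2$ and $R^{d/2}=-1$. A primitive $(d/2)$th root of unity is then not a root of $B$. So some weight is divisible by $d/2$, and hence equal to $d/2$.

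In every other case Lemmas \ref{ej} and \ref{small} give $|c_j|\geq3$. Part (i) follows because $-c_1$ is the number of weights equal to $1$. Since $n$ is odd, we have $c_{d-j}=-c_j$. So $c_{d/2}=0$ for even $d$, which gives (ii). Finally $2+3(d-2)\leq\sum|c_j|\leq2^n$.
\end{proof}

\begin{ex}
For odd $n\geq5$ and $d=n+1$ take $g=x_1^d+\dots+x_{n-1}^d+x_n^{d/2}$. The dual weights are $(1,\dots,1,2)$ and $A=(1-t)^{n-1}$, so the monodromy at $\lambda=0$ is maximally unipotent. Condition (ii) fails. This gives an arithmetic family of this kind in every odd dimension at least three.
\end{ex}

\subsection{Two detailed examples}

Two systems of five weights pass the test of Theorem \ref{bound} and are nevertheless arithmetic. Both have $u=6$, so they also belong to the groups of degree six mentioned in the introduction. We give certificates that can be checked by hand.

\begin{ex}\label{ex9}
Let $\q=(1,1,1,3,3)$. Then $c_1,\dots,c_4=-3,3,-3,6$, and $(e_i,e_{i+k})=-c_k$. We have $T_{e_1}e_0=e_0+3e_1$ and $(e_4,e_0+3e_1)=-3$. Therefore
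\[
y=T_{e_4}^{-1}T_{e_1}e_0=e_0+3e_1-3e_4\qquad\text{and}\qquad z=T_{e_2}^3e_0=e_0-9e_2
\]
are independent vanishing cycles. From $(e_0,y)=27$ and $(e_2,y)=3$ we get $(z,y)=0$. By Lemma \ref{small} the group is arithmetic.
\end{ex}

\begin{ex}\label{ex7}
Let $\q=(1,1,1,1,3)$. Then $c_1,\dots,c_5=-4,6,-5,5,-6$. In the basis of vanishing cycles $b_j=(-1)^je_j$, $0\leq j\leq5$, we have
\[
(b_{i+k},b_i)=4,\ 6,\ 5,\ 5,\ 6\qquad\text{for }k=1,\dots,5 .
\]
Starting from $y=b_0$, we replace $y$ six times by $T_{b_j}y$:
\begin{center}
\begin{tabular}{ccl}
\toprule
$j$ & $(b_j,y)$ & coordinates of $T_{b_j}y$\\
\midrule
$4$ & $5$ & $(1,0,0,0,-5,0)$\\
$5$ & $-14$ & $(1,0,0,0,-5,14)$\\
$2$ & $-34$ & $(1,0,34,0,-5,14)$\\
$3$ & $77$ & $(1,0,34,-77,-5,14)$\\
$0$ & $122$ & $(-121,0,34,-77,-5,14)$\\
$1$ & $-203$ & $(-121,203,34,-77,-5,14)$\\
\bottomrule
\end{tabular}
\end{center}
The last vector $y$ satisfies $(b_0,y)=-690$ and $(b_5,y)=-23$. So it is orthogonal to the vanishing cycle $T_{b_5}^5b_0=b_0-30b_5$, and the two are independent. Again the group is arithmetic.
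\end{ex}

\subsection{Proof of the classification for threefolds}

\begin{proof}[Proof of Theorem \ref{three}]
For $\q=(1,1,1,1,1)$ and $\q=(1,1,1,1,4)$ we have $A=(1-t)^4$, and $B$ is the fifth or the eighth cyclotomic polynomial. Brav and Thomas \cite{BT} proved that these two groups are thin.

Conversely let $\Gamma(\q)$ be thin. By Theorem \ref{bound}(i) we have $\q=(1,1,1,a,b)$ with $a\leq b$, and none of $c_1,\dots,c_{d-1}$ has absolute value $1$ or $2$. This excludes the following cases:
\begin{itemize}
\item $a\geq4$, where $c_3=-1$;
\item $a=3<b$, where $c_3=-2$;
\item $a=2$, where $c_2$ is $1$ or $2$;
\item $a=1$ and $b\geq5$, where $c_4=1$.
\end{itemize}
The pair $(a,b)=(1,2)$ is excluded by Theorem \ref{bound}(ii), and the pairs $(3,3)$ and $(1,3)$ by Examples \ref{ex9} and \ref{ex7}. Only $(1,1)$ and $(1,4)$ remain.
\end{proof}

\section{The monodromy for K3 surfaces and consequences}\label{k3}

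Throughout this section $n=4$, and $\q$ are the dual weights of an invertible polynomial satisfying the Calabi-Yau condition. The form on $V$ is symmetric, and every vanishing cycle $y$ has $(y,y)=2$.

\begin{thm}\label{two}
The group $\Gamma(\q)$ is thin if and only if $\q=(1,1,2,2)$ or $\q=(1,1,2,4)$.
\end{thm}

We first show how arithmeticity spreads from a subspace to all of $V$. Then we construct such a subspace from a single vanishing cycle. The equations of small order need a separate treatment.

\subsection{Enlarging an arithmetic subspace}

\begin{notation}
For a non-degenerate subspace $W\subset V$ let $\Gamma_W$ be the group of elements of $\Gamma$ which fix $W^\perp$ pointwise. We call $W$ \emph{arithmetic} if $\Gamma_W$ has finite index in $O(W\cap V_\Z)$.
\end{notation}

Venkataramana \cite{Ve} deduces the arithmeticity of orthogonal groups from that of a five-dimensional subspace of rational Witt index two. The next lemma follows this idea. It uses the reflections in $\Gamma$ and asks only for real Witt index two.

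\begin{lemma}\label{enlarge}
Let $W\subset V$ be an arithmetic subspace with $\dim W\geq5$ and real Witt index at least two. Suppose that $W$ contains a vanishing cycle $r$ and a non-zero isotropic vector orthogonal to $r$. Then $\Gamma$ is arithmetic.
\end{lemma}

\begin{proof}
We assume $W\neq V$ and construct an arithmetic subspace $W'\supset W$ of dimension $\dim W+1$. It inherits the other hypotheses, so the lemma follows by induction.

Since $\dim W\geq5$, the space $W\otimes\Q_\ell$ has Witt index at least two for all primes $\ell$ outside a finite set $S$. We may assume that $S$ is not empty. Take $\gamma\in\Gamma$ congruent to the identity modulo an integer $N$, and write
\[
r'=\gamma r=w+z,\qquad w\in W,\ z\in W^\perp .
\]
If $N$ is sufficiently divisible, then for every such $\gamma$ and every $\ell\in S$ the vector $w$ is so close to $r$ that $(w,w)/2$ is a non-zero square in $\Q_\ell$. Fix such an $N$. The elements $\gamma$ in question form a subgroup of finite index in $\Gamma$. By Lemma \ref{dense} the vectors $r'$ are therefore Zariski dense in the quadric $(y,y)=2$. So we can choose $\gamma$ with $(z,z)\neq0$, and then $W'=W+\Q r'$ is non-degenerate.

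We claim that the non-degenerate space $w^\perp\cap W$ is isotropic over $\Q$. Over $\Q_\ell$ with $\ell\in S$ it is isometric to $r^\perp\cap W$ by Witt's theorem, and this space is isotropic by assumption. Over $\R$ and over $\Q_\ell$ with $\ell\notin S$, the space $W$ contains a totally isotropic plane, which meets every hyperplane. The theorem of Hasse and Minkowski proves the claim. Let $e\in W$ be a non-zero isotropic vector with $(e,w)=0$. Then also $(e,r')=0$.

Since $W$ is arithmetic, every $y\in e^\perp\cap W$ has a non-zero multiple $my$ with $E_{e,my}\in\Gamma_W$. This applies to $y=w$. The reflection $T_{r'}$ belongs to $\Gamma_{W'}$, fixes $e$ and sends $w$ to $w-(w,w)r'$. Conjugating $E_{e,mw}$ by it, we obtain an Eichler transformation in $\Gamma_{W'}$ whose vector lies outside $W$. So $\Gamma_{W'}$ satisfies condition (i) of Corollary \ref{crit}. Condition (ii) holds already for $\Gamma_W$, whose Zariski closure contains $SO(W)$ by Borel's density theorem. Hence $W'$ is arithmetic.
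\end{proof}

\subsection{Vanishing cycles orthogonal to the invariant line}

Recall from Lemma \ref{weights} that $A=(1-t)^3A_1$, where $A_1$ has simple roots.

\begin{prop}\label{key}
Let $\phi\in\Z[x]$ satisfy $\phi(1)\neq0$, and suppose that
\[
r=(L-1)\phi(L)v
\]
is a vanishing cycle. Put $D=\gcd(\phi,A)$. Then $\Gamma$ is arithmetic in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item $u-\deg D\geq5$;
\item $u=4$, $D=1$ and $5\mid d$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{The subspace.} The vector $e=(L-1)^2A_1(L)v$ is non-zero and fixed by $L$. Hence $e^\perp$ is the hyperplane $(L-1)V$. In particular $e$ is isotropic, $(e,r)=0$ and $(e,v)\neq0$. Let
\[
M=\Q[L]\,r=(L-1)D(L)V,\qquad W=M\oplus\Q v .
\]
Then $e\in M\subset e^\perp$ and $\dim W=u-\deg D$.

On the non-degenerate space $e^\perp/\Q e$ the isometry $L$ has characteristic polynomial $\pm(x-1)A_1(x)$. Its roots are distinct roots of unity. The eigenvalues on a rational invariant subspace are closed under inversion, so such a subspace is non-degenerate. This applies to $M/\Q e$. A vector in the radical of $W$ is orthogonal to $e$, hence lies in $M$, hence in $\Q e$. As $(e,v)\neq0$, it is zero. So $W$ is non-degenerate, and $(e^\perp\cap W)/\Q e=M/\Q e$.

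\emph{The signature.} Let $v'$ be the component of $v$ in $\ker(L-1)^3$, with respect to the orthogonal decomposition $V=\ker(L-1)^3\oplus\ker A_1(L)$. Then $(v',L^kv')$ is an even polynomial $\alpha k^2+\beta$ in $k$, and it differs from $\chi_k$ by a periodic function. The numbers $a_k$ are non-negative, and they are unbounded because $p$ has a triple pole at $1$. So $\alpha>0$. The vector $(L-1)v'$ lies in $M$, since $D(1)\neq0$, and its square is $-2\alpha<0$. As $(r,r)=2$, the space $M/\Q e$ is indefinite. Therefore $W$ has real Witt index at least two.

\emph{The unipotent elements.} Choose $K>0$ such that $A_1$ divides $x^K-1$. Then
\[
(x^K-1)(x-1)\phi(x)=(x-1)^2A_1(x)h(x)
\]
with a polynomial $h$ satisfying $c=h(1)\neq0$. This means $L^Kr=r+ce$. All $L^jr$ are vanishing cycles in $W$, so \eqref{eichler} gives
\[
E_{e,cL^jr}=T_{L^jr}\,T_{L^{j+K}r}\in\Gamma_W\qquad(j\in\Z).
\]
The vectors $L^jr$ span $M$. Moreover $T_v\in\Gamma_W$ and $(e,T_ve)=-(e,v)^2\neq0$. So $\Gamma_W$ satisfies both conditions of Corollary \ref{crit}.

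\emph{Conclusion.} In case (i) the corollary shows that $W$ is arithmetic, and Lemma \ref{enlarge} finishes the proof. In case (ii) we have $W=V$. If the discriminant of the isotropic space $V$ were a square, then $V$ would be split, and $SO(V)(\Q)/\{\pm1\}$ would embed in $PGL_2(\Q)\times PGL_2(\Q)$. This group has no element of order $5$, but a power of $R$ has order $5$. So the discriminant is not a square, and Corollary \ref{crit} applies to $V$.
\end{proof}

In most cases the vanishing cycle $r$ can be seen directly in the Poincar\'e series.

\begin{kor}\label{one}
Suppose that $a_k=1$ for some $k>0$, and that $p$ has at least two poles $\zeta$ with $\zeta^k\neq1$. Then $\Gamma$ is arithmetic.
\end{kor}

\begin{proof}
The vector $T_vL^kv=(L^k-1)v$ is a vanishing cycle, and we take $\phi=(x^k-1)/(x-1)$. Then $u-\deg D$ is $3$ plus the number of poles $\zeta$ with $\zeta^k\neq1$.
\end{proof}

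\subsection{Equations of order at most four}

\begin{lemma}\label{list}
If $u\leq4$, then either $u=4$ and $5\mid d$, or $\q$ occurs in the following table.
\begin{center}
\begin{tabular}{llll}
\toprule
$\q$ & $A$ & $B$ & $m$\\
\midrule
$(1,1,1,3)$ & $(1-t)^3$ & $1+t^3$ & $3$\\
$(1,1,1,1)$ & $(1-t)^3$ & $(1+t)(1+t^2)$ & $4$\\
$(1,1,4,6)$ & $(1-t)^3(1+t)$ & $1-t^2+t^4$ & $3$\\
$(1,1,2,4)$ & $(1-t)^3(1+t)$ & $1+t^4$ & $4$\\
$(1,1,2,2)$ & $(1-t)^3(1+t)$ & $1+t^2+t^4$ & $6$\\
\bottomrule
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
The $d$th cyclotomic polynomial divides $B$, so $d\in\{4,5,6,8,10,12\}$. For $d=5$ and $d=10$ we get $u=4$. The table contains all systems of four weights with $d=4$ or $d=6$. For $d=8$ the polynomial $B$ has no root of order $4$, so $4$ is a weight. For $d=12$ it has no root of order $6$ or $4$, so $6$ and $4$ are weights. In both cases this determines $\q$.
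\end{proof}

The number $m$ in the table refers to a Hecke triangle group, as the next proof explains.

\begin{prop}\label{hecke}
The group $\Gamma$ is arithmetic for the first three rows of the table and thin for the last two.
\end{prop}

\begin{proof}
Consider the matrices
\[
\sigma=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
\tau=\begin{pmatrix}0&1\\-1&-2\cos(\pi/m)\end{pmatrix}.
\]
The product $\sigma\tau$ is unipotent, and $\tau$ has eigenvalues $-e^{\pm\pi\mathrm{i}/m}$. Their images generate the Hecke group $H_m=\Z/2*\Z/m$, which is a lattice in $PSL_2(\R)$. We identify $\Gamma$ with explicit real matrix groups by Levelt's theorem. The conjugation can be taken over $\R$, and by irreducibility it respects the invariant forms up to a scalar.

For the first two rows put $T'=-\mathrm{Sym}^2\sigma$ and $R'=-\mathrm{Sym}^2\tau$. Then $T'$ is a reflection and $T'R'$ is unipotent. The eigenvalues $-1$, $-e^{\pm2\pi\mathrm{i}/m}$ of $R'$ are the roots of $B$. So $\Gamma$ is conjugate to $\langle T',R'\rangle$, which modulo $\pm1$ is $H_m$. Hence $\Gamma$ is a lattice in $O(V\otimes\R)$, and it is arithmetic.

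For the other rows let $T'$ be the reflection of $\R^2\otimes\R^2$ which exchanges the two factors, and put $R'=\sigma\otimes\tau$. The eigenvalues $\pm\mathrm{i}\,e^{\pm\pi\mathrm{i}/m}$ of $R'$ are the roots of $B$. The square of $T'R'$ is the unipotent matrix $\tau\sigma\otimes\sigma\tau$, and the trace of $T'R'$ is $\mathrm{tr}(\sigma\tau)=2$. So $T'R'$ has eigenvalues $1,1,1,-1$, and $\Gamma$ is conjugate to $\langle T',R'\rangle$. Up to finite index and $\pm1$, this is the group
\[
\Delta=\langle(\sigma,\tau),(\tau,\sigma)\rangle\subset H_m\times H_m .
\]
Both $O(V_\Z)$ and $H_m\times H_m$ are lattices. So $\Gamma$ is arithmetic if and only if $\Delta$ has finite index in $H_m\times H_m$.

The group $\Delta$ projects onto both factors and contains $(1,\tau^2)$ and $(\tau^2,1)$. Hence it contains $N\times N$, where $N$ is the normal closure of $\tau^2$ in $H_m$. For $m=3$ the subgroup $N$ has index two, so $\Delta$ has finite index. For $m=4$ and $m=6$ the quotient $H_m/N$ is the infinite dihedral group generated by the involutions $\sigma$ and $\tau$. Then $\Delta/(N\times N)$ is the graph of the automorphism which exchanges $\sigma$ and $\tau$, and $\Delta$ has infinite index.
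\end{proof}

\begin{rem}
For $m=4$ and $m=6$ the group $\Delta$ meets each factor in $N$. This is an infinite normal subgroup of infinite index in a virtually free group, so it is not finitely generated. Baumslag and Roseblade \cite{BR} showed that a subgroup of a product of two free groups which meets both factors in this way is not finitely presented. Passing to subgroups of finite index, we see that the two thin groups are not finitely presented. Nori's example \cite{No} arises from a fibre product in the same manner.
\end{rem}

\subsection{Proof of the classification for K3 surfaces}

\begin{proof}[Proof of Theorem \ref{two}]
By Proposition \ref{hecke} we have to show that $\Gamma$ is arithmetic whenever $\q$ is not in the table of Lemma \ref{list}. We distinguish four cases.

\emph{Case 1: $1=q_1<q_2$.} Here $a_1=1$, so $(L-1)v$ is a vanishing cycle. By Lemma \ref{list} either $u\geq5$, or $u=4$ and $5\mid d$. Proposition \ref{key} applies with $\phi=1$.

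\emph{Case 2: $2\leq q_1<q_2$.} Here $a_{q_1}=1$, and we check the other hypothesis of Corollary \ref{one}. Suppose that it fails. The poles are closed under complex conjugation, so every pole $\zeta$ with $\zeta^{q_1}\neq1$ equals $-1$.

If a weight $q_j$ with $j\geq2$ did not divide $d$, then a primitive $q_j$th root of unity would be a pole. This is impossible, as $q_j>q_1\geq2$. If two of $q_2,q_3,q_4$ had a common divisor $k\geq3$, then a primitive $k$th root of unity would be a pole. This is impossible too, as $k\nmid q_1$ by Lemma \ref{weights}(ii). So $q_2,q_3,q_4$ divide $d$, and their pairwise greatest common divisors are at most $2$. They are not all even, whence
\[
d\geq\mathrm{lcm}(q_2,q_3,q_4)\geq\tfrac12q_2q_3q_4\geq\tfrac92q_4>d .
\]
This contradiction settles the case.

\emph{Case 3: $q_1=q_2=q\geq2$.} By Lemma \ref{weights}(ii) the weights $q_3$ and $q_4$ are prime to $q$, so $q_3\geq3$. If $q_3=q_4$, the same lemma would give $q_3\mid2q$, which is false. So $q_3<q_4$ and $a_{q_3}=1$.

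The $q-1$ non-trivial $q$th roots of unity are poles $\zeta$ with $\zeta^{q_3}\neq1$. If $q_4\nmid d$, so are the primitive $q_4$th roots of unity. Corollary \ref{one} therefore applies unless $q=2$ and $q_4\mid d$. In that situation $q_4$ divides $q_3+4$, so $q_4=q_3+4$ and $d=2q_3+8$. By Lemma \ref{weights}(i) the odd number $q_3$ divides $8$, $6$ or $4$. The only system left is $(2,2,3,7)$.

\emph{Case 4: $\q=(1,1,a,b)$.} By Lemma \ref{weights}(i) the number $b$ divides $a+2$, $a+1$ or $2$, and $a$ divides $b+2$, $b+1$ or $2$. For $a=1$ this gives $b\in\{1,2,3\}$, and for $a=2$ it gives $b\in\{2,3,4\}$. For $a\geq3$ the first condition forces $b\in\{a+1,a+2\}$, and the second leaves $(a,b)=(3,4),(3,5),(4,6)$. Five of these nine systems are in the table of Lemma \ref{list}.

Altogether five weight systems remain. For each of them Lemma \ref{ej} yields a vanishing cycle $r=(L-1)\phi(L)v$:
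\begin{center}
\small
\begin{tabular}{llllcc}
\toprule
$\q$ & $c_1,c_2,\dots$ & $r$ & $\phi$ & $u$ & $D$\\
\midrule
$(1,1,1,2)$ & $-3,2$ & $e_2$ & $x-2$ & $4$ & $1$\\
$(1,1,2,3)$ & $-2,0,1$ & $e_3$ & $x^2-x-1$ & $6$ & $1$\\
$(1,1,3,4)$ & $-2,1,-1$ & $e_3-e_1$ & $x^2-x-1$ & $6$ & $1$\\
$(1,1,3,5)$ & $-2,1,-1$ & $e_3-e_1$ & $x^2-x-1$ & $5$ & $1$\\
$(2,2,3,7)$ & $0,-2,-1,1,2,0$ & $e_6+e_3-e_2$ & $(x+1)(x^4-x^2-1)$ & $6$ & $x+1$\\
\bottomrule
\end{tabular}
\end{center}
In the third and fourth rows $r=T_{e_1}e_3$, and in the last row $r=T_{e_2}T_{e_3}e_6$. The first row has $d=5$ and falls under Proposition \ref{key}(ii). The other four fall under Proposition \ref{key}(i).
\end{proof}

Theorems \ref{gaehrs}, \ref{three} and \ref{two} together prove the Main Theorem.

\subsection{Arnold's singularities and the simple K3 singularities}

We finish with the two classes of examples whose Picard-Fuchs equations are listed in \cite{Ga}.

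\begin{kor}
For each of the $14$ exceptional unimodal singularities, the family of K3 surfaces considered in \cite[Section 3.4]{Ga} has arithmetic monodromy.
\end{kor}

\begin{proof}
The dual weights have the form $(1,q_2,q_3,q_4)$ with $q_2\geq3$, so Theorem \ref{two} applies.
\end{proof}

All $14$ families belong to Case 1 above. For them the relevant property of the Poincar\'e series is simply that it begins with $1+t$.

\begin{ex}
Among the polynomials in \cite[Appendix A]{Ga}, exactly the following six give thin monodromy. The numbers are those used there.
\begin{center}
\begin{tabular}{cll}
\toprule
No. & invertible polynomial & dual weights\\
\midrule
$3$ & $x_1^6+x_2^6+x_3^3+x_4^3$ & $(1,1,2,2)$\\
$7$ & $x_1^8+x_2^8+x_3^4+x_4^2$ & $(1,1,2,4)$\\
$19$ & $x_1^8+x_2^4+x_3^4+x_2x_4^2$ & $(1,1,2,4)$\\
$31$ & $x_1^8+x_2^6+x_2x_3^4+x_4^2$ & $(1,1,2,4)$\\
$35$ & $x_1^8x_2+x_2^7+x_3^4+x_4^2$ & $(1,1,2,4)$\\
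$61$ & $x_1^7+x_1x_2^4+x_3^4+x_2x_4^2$ & $(1,1,2,4)$\\
\bottomrule
\end{tabular}
\end{center}
Number $35$ has a second polynomial, $x_1^7x_3+x_2^7+x_3^4+x_4^2$. Its dual weights are $(2,2,3,7)$, so its monodromy is arithmetic. Both families lie in $\mathbb{P}(3,4,7,14)$. Thus the ambient space alone does not decide whether the monodromy is thin.
\end{ex}

\end{document}
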